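\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cN{\mathcal N}\def\cP{\mathcal P}
\def\cS{\mathcal S}\def\cZ{\mathcal Z}\def\gS{\mathfrak S}\def\gD{\mathfrak D}
\def\l{\lambda}\def\L{\Lambda}\def\g{\gamma}\def\z{\zeta}\def\D{\Delta}
\def\ve{\varepsilon}\def\vp{\varphi}\def\no{\noindent}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}
\DeclareMathOperator{\Iso}{Iso}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Inverse resonance problem for a half-crystal]
{The inverse resonance problem for a 1D half-crystal with localised impurity}
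\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the half-line Schr\"odinger operator with potential $p+q$, where $p$ is
periodic, $q$ has compact support and both are locally integrable. Infinitely
many gaps may be open. We prove that the eigenvalues and resonances, viewed on
the Riemann surface of the band spectrum, determine both $p$ and $q$, and we give
necessary and sufficient conditions for a set of points to arise in this way. The
sets belonging to a given $p$ are singled out by one congruence of Abel type for
each open gap. For square integrable backgrounds we deduce that the states in any
disc can be prescribed, subject only to symmetry, simplicity and parity rules.
Moreover, for every $q$ and all square summable gap lengths, a suitable $p$ puts a
state at a prescribed point of every open gap.
\end{abstract}

\maketitle

\section{Introduction and main results}

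Let $H=H_0+q$ act in $L^2(\R_+)$, where $H_0y=-y''+py$ with the Dirichlet condition
at $0$, and
$$
p\in L^1_{real}(\R/\Z),\qquad
q\in Q_t=\{q\in L^1_{real}(\R_+)\mid \supp q\subset[0,t]\},\quad t\ge0 .
$$
Put $t(q)=\sup\supp q$ and $t(0)=0$. The essential spectrum $\Sigma$ of $H$ is the
union of the bands $\gS_n=[E_{n-1}^+,E_n^-]$, $n\ge1$. The gaps are
$\g_n=(E_n^-,E_n^+)$ and $\g_0=(-\infty,E_0^+)$, and we normalise $E_0^+=0$. Let $\cN$
be the set of $n\ge1$ with $\g_n\neq\emptyset$. For the other $n\ge1$ we call the
point $E_n^-=E_n^+$ a \emph{closed gap}. We fix the Lyapunov function $\D(\l)$ and
denote by $\Iso$ the set of all $p$ having this Lyapunov function.

The Riemann surface $\L$ of $\sqrt{\D^2-1}$ is glued from two copies of
$\Omega=\C\setminus\Sigma$, the physical sheet $\L_1$ and the non-physical sheet
$\L_2$. Its branch points are $0$ and $E_n^\pm$, $n\in\cN$. We write $\l(\z)\in\C$ for
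the projection of $\z\in\L$, and $\g_n^{(1)},\g_n^{(2)}$ for the two copies of $\g_n$.
For $n\in\cN$ their closures form a circle $\g_n^c$. The resolvent kernel of $H$
continues meromorphically to $\L$, and its poles are the \emph{states} of $H$. They
are eigenvalues on $\L_1$, virtual states at branch points, and resonances on $\L_2$.
Real resonances are called antibound states.

By a \emph{divisor} we mean a set of points of $\L$ with positive integer
multiplicities, finite over each bounded subset of $\C$. Points are always counted
with multiplicity. Let $\cS(p,q)$ be the divisor of states. A divisor is
\emph{elementary} if it consists of exactly one point from each $\g_n^c$, $n\in\cN$.
For example, $\cS(p,0)$ is elementary.

If $\Iso$ contains a square integrable function, we speak of the \emph{$L^2$ case}.
We use the following result of Korotyaev \cite{K2}, see also \cite[Sect.~1]{KS}.

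\smallskip\no
(K) \emph{The gap lengths of a potential $p\in L^2(\R/\Z)$ form a non-negative sequence
in $\ell^2$, and each such sequence arises from exactly one $\D$ of the $L^2$ case. For
this $\D$ the map $p\mapsto\cS(p,0)$ is a homeomorphism of $\Iso\cap L^2$, with the
$L^2$ metric, onto the torus $\prod_{n\in\cN}\g_n^c$.}
\smallskip

Korotyaev and Schmidt \cite{KS} found several properties of $\cS(p,q)$ for $q\in L^2$.
Each circle $\g_n^c$ carries an odd number of states, and just one if $n$ is large.
Consecutive eigenvalues in a gap are separated by an odd number of antibound states.
The resonances have density $2t(q)/\pi$ in the variable $z=\sqrt\l$. In the converse
direction they realised patterns of eigenvalues and antibound states in the high
gaps, under additional hypotheses. Our aim is to describe \emph{all} divisors
$\cS(p,q)$.

Let $\cF_t$ be the class of entire functions
\begin{equation}\label{F}
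F(\l)=\frac{\sin z}{z}+\int_0^{1+2t}f(x)\,\frac{\cos zx-\cos z}{z^2}\,dx,
\qquad f\in L^1_{real}(0,1+2t).
\end{equation}
The \emph{type} of $F$ is the exponential type of $z\mapsto F(z^2)$. By Hadamard's
theorem and the asymptotics for real $z$, a function of $\cF_t$ is determined by its
zeros.

\medskip\no{\bf Definition.} The class $\gD_t$ consists of the divisors $\cS$ with the
following properties.

\smallskip\no
(S1) $\cS$ is invariant under complex conjugation and has no points over the interior of
$\Sigma$. Distinct points of $\cS$ have distinct projections. Its points on $\L_1$ are
real and simple, and only finitely many lie on $\g_0^{(1)}$. Its points at branch points
are simple.

\smallskip\no
(S2) Each $\g_n^c$, $n\in\cN$, contains an odd number of points of $\cS$. If
$\z\in\cS\cap\g_n^{(1)}$, $n\ge0$, then an even number of points of $\cS$ lie over
$(\l(\z),E_n^+]$.

\smallskip\no
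(S3) The projections of the points of $\cS$, together with the closed gaps taken once
each, are exactly the zeros of a function $F\in\cF_t$.

\smallskip\no
(S4) For large $n$ the numbers $nh_n$ are the sine coefficients
$\int_0^1\eta(x)\sin2\pi nx\,dx$ of some $\eta\in L^1_{real}(0,1)$.

\smallskip\no
Here $h_n=0$ if $n\notin\cN$. For large $n\in\cN$, (S1)--(S3) imply that $\g_n^c$
contains a single point $\z_n$ of $\cS$. We define $h_n$ by
$\cosh h_n=|\D(\l(\z_n))|$, with $h_n>0$ on $\L_1$ and $h_n<0$ on $\L_2$.

\begin{theorem}\label{T1}
i) For each $t\ge0$ the map $(p,q)\mapsto\cS(p,q)$ is a bijection of $\Iso\times Q_t$
onto $\gD_t$. The potential $p+q$ is recovered from its spectral measure, which equals
\begin{equation}\label{rho}
d\rho=\frac{\sqrt{1-\D^2}}{\pi|F|}\,\chi_\Sigma\,d\l+
\sum_{\z\in\cS\cap\L_1}\frac{2\sqrt{\D^2-1}}{|dF/d\l|}\bigg|_{\l(\z)}\delta_{\l(\z)} .
\end{equation}

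\no ii) The type of $F$ is $1+2t(q)$. We have $q\in L^2$ if and only if
$f\in L^2(1,1+2t)$.

\no iii) In the $L^2$ case, (S4) follows from (S1)--(S3), and $\Iso\subset L^2$.
\end{theorem}

\no{\bf Remarks.} 1) Neither $p$ nor the size of the support of $q$ has to be known in
advance. The surface $\L$ is part of the data, as it is in (K).

\smallskip\no 2) Part ii) and Levinson's theorem on the zeros of functions of Cartwright
class give the counting law of \cite{KS} for all $q\in Q_t$: off the circles $\g_n^c$,
$n\in\cN$, there are $2t(q)r/\pi+o(r)$ states with $|\l|\le r^2$.

\smallskip\no 3) In general (S4) cannot be dropped. Suppose that the odd part of $p$ is
not in $L^2$. Then $(nh_n)\notin\ell^2$ by \eqref{hn} below. Choosing the sheets of the
$\z_n$ at random for large $n$ preserves (S1)--(S3), but almost surely destroys (S4),
see \cite[Ch.~V, \S8]{Zy}.

\smallskip\no 4) Condition (S3) concerns a canonical product, just like the known
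condition for $p=0$ \cite{K1}. We do not translate it into the geometry of the zeros.
No such description is available even for $p=0$, see \cite{BG}.

\medskip
Next we fix the background $p$. For $j\in\cN$ let $\omega_j(\l)$ be the harmonic measure
of $\Sigma_j=\Sigma\cap[0,E_j^-]$ in $\Omega$, extended continuously to $\C$. Put
$\ve(\z)=1$ on $\L_1$ and $\ve(\z)=-1$ elsewhere, and define
$$
\cA_j(\cS)=\sum_{\z\in\cS}\ve(\z)\,\omega_j(\l(\z)).
$$
The series converges absolutely if $\cS$ is elementary or belongs to $\gD_t$.

\begin{theorem}\label{T2}
Let $p\in\Iso$ and $t\ge0$.

\no i) The map $q\mapsto\cS(p,q)$ is a bijection of $\{q\in Q_t\mid t(q)=t\}$ onto the set
of those $\cS\in\gD_t$ for which $F$ has type $1+2t$ and
\begin{equation}\label{abel}
\cA_j(\cS)+2jt\equiv\cA_j(\cS(p,0))\pmod 2\qquad\text{for all } j\in\cN .
\end{equation}

\no ii) If one state is deleted from each circle $\g_n^c$, $n\in\cN$, then $p$ and the
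remaining states still determine the compactly supported perturbation $q$.
\end{theorem}

These characterisations allow us to construct operators with prescribed states.

\begin{theorem}\label{T3}
Assume the $L^2$ case and let $t>0$.

\no i) Let a divisor $\cC$ satisfy (S1), (S2) and consist of an elementary divisor and
finitely many further points. For every $R>0$ there are $p\in\Iso$ and $q\in L^2$ with
$t(q)=t$ such that $\cS(p,q)=\cC+\cZ$, where $\cZ$ consists of non-real resonances of
modulus greater than $R$.

\no ii) Let $p\in\Iso$ be given and let $R$ be an interior point of $\gS_{N+1}$. Let $\cC$
be a divisor over $|\l|<R$ which satisfies (S1), and (S2) for $n\le N$. Then there is
$q\in L^2$ with $t(q)=t$ such that the states of $H$ over $|\l|\le R$ form exactly the
divisor $\cC$.
\end{theorem}

Finally we fix the impurity and vary the crystal.

\begin{theorem}\label{T4}
Let $q\in Q_t$ and let $(\varkappa_n)\in\ell^2$ be non-negative. Let $\L$ be the surface
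with gap lengths $\varkappa_n$, and choose any points $\z_n\in\g_n^c$, $n\in\cN$. Then
there is $p\in L^2(\R/\Z)$ with $|\g_n|=\varkappa_n$ for all $n\ge1$ such that every
$\z_n$ is a state of $H$. For large $n$ it is the only state on $\g_n^c$.
\end{theorem}

\no{\bf Remark.} Theorem 1.5 i) of \cite{KS} prescribes only the sheet of the state, only
for large $n$, and assumes $|\int q(x)(1-\cos2\pi nx)\,dx|>n^{-\alpha}$ for large $n$,
with some $\alpha<1$. Theorem \ref{T4} prescribes the position in every open gap and
needs no such assumption.

\medskip
For $p=0$ the inverse resonance problem was solved by Korotyaev \cite{K1}, who also
showed that finitely many resonances are free parameters. Belov and Gubkin \cite{BG}
recently found infinite sets that can be included among the resonances. For a known
algebro-geometric background, Brown and Weikard \cite{BW} proved uniqueness of $q$.
Iantchenko and Korotyaev \cite{IK1,IK2} treated periodic Jacobi operators, and the
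continuous problem is recorded as unsolved in \cite{IK2}.

The work closest to ours is that of Kozhan \cite{Ko}, who characterised the states of
finite range perturbations of finite gap Jacobi and CMV matrices. Theorem \ref{T1} is the
continuous counterpart of his result. We share with it the interlacing condition and the
route through the spectral measure. In the discrete case $F$ is a polynomial and there are
finitely many gaps. Here we must solve an interpolation problem with infinitely many
nodes, and then show that the resulting potential is periodic beyond $t$.

The function $F$ and its relation to the states come from \cite{KS}. Our proof of
periodicity adapts Bennewitz's proof of the local Borg--Marchenko theorem \cite{Bw}. The
Abel map in terms of harmonic measures, and its injectivity on elementary divisors, are
known from the work of Sodin and Yuditskii \cite{SY} on reflectionless operators. We
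include a proof of injectivity suited to our setting.

Section 2 collects notation and known results. In Section 3 we show that
$\cS(p,q)\in\gD_t$, and in Section 4 we construct $p,q$ from a given divisor. Section 5
deals with the Abel map. The theorems are proved in Section 6.

\section{Preliminaries}

We take $z=\sqrt\l$ with $\Im z\ge0$. A prime denotes $\partial_x$ and a dot denotes
$\partial_\l$. A function $X$ on $\L$ is evaluated on $\L_1=\Omega$ unless stated
otherwise, and $X^*$ is its value on the other sheet. The words \emph{on the circles} mean:
uniformly on $|z|=\pi(n+\frac12)$ for all large $n$.

For a real $V\in L^1_{loc}$ let
$U(x)=\left(\begin{smallmatrix}\Theta&\Phi\\ \Theta'&\Phi'\end{smallmatrix}\right)$,
$U(0)=I$, be the fundamental matrix of $-y''+Vy=\l y$. For a matrix $X$ put
$X^\sharp=\diag(1,z^{-1})X\diag(1,z)$. Picard iteration gives, locally uniformly in $x\ge0$,
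\begin{gather}
U^\sharp(x)=\begin{pmatrix}\cos zx&\sin zx\\-\sin zx&\cos zx\end{pmatrix}
+O\big(|z|^{-1}e^{x\Im z}\big),\label{U}\\
\Phi(x)=\frac{\sin zx}{z}+\frac1{z^2}\int_0^x\sin z(x-\xi)\sin z\xi\;V(\xi)\,d\xi
+O\big(|z|^{-3}e^{x\Im z}\big).\label{Phi}
\end{gather}
For $V=p$ we write $U_0$ instead of $U$. The monodromy matrix is
$T_0=U_0(1)=\left(\begin{smallmatrix}\D-\beta&\vp_1\\ *&\D+\beta\end{smallmatrix}\right)$.
With $p_0=\int_0^1p$ we have, up to errors $O(|z|^{-2}e^{\Im z})$,
\begin{equation}\label{Db}
\D\simeq\cos z+\frac{p_0\sin z}{2z},\qquad
\beta\simeq\frac1{2z}\int_0^1p(x)\sin z(2x-1)\,dx .
\end{equation}

We recall some standard facts \cite{E,MO}. We have $E_n^\pm=\pi^2n^2+p_0+o(1)$. The function
$\D^2-1$ has simple zeros at the branch points. At a closed gap it has a double zero, and
$T_0=\pm I$ there. The quasimomentum $k$ satisfies $\cos k=\D$, $\Im k>0$ on $\Omega$ and
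$k=z+O(1/z)$. The function $\Im k$ is harmonic in $\Omega$, continuous in $\C$ and zero on
$\Sigma$. Its Laplacian is $2\pi\varrho$, where the density of states $\varrho$ gives mass $1$
to each band. The function $s=i\sin k$ is analytic on $\L$, and
$$
s^2=\D^2-1,\qquad s^*=-s,\qquad e^{\pm ik}=\D\pm s,
$$
\begin{equation}\label{sgn}
(-1)^{n-1}\Im s(\l+i0)>0\ \text{ inside }\gS_n,\qquad (-1)^ns<0\ \text{ on }\g_n^{(1)} .
\end{equation}
In particular $s(\z_n)=-(-1)^n\sinh h_n$. On a line $\Im z=y>0$, \eqref{Db} gives
$k=z-\frac{p_0}{2z}+O(z^{-2})$, and so
\begin{equation}\label{sline}
s=i\sin z-\frac{ip_0\cos z}{2z}+O(z^{-2}).
\end{equation}
We also note the elementary bound, valid if $\mu_n=\pi^2n^2+O(1)$,
\begin{equation}\label{sum}
\sum_n\frac1{|\l-\mu_n|}=O\Big(\frac{\log|z|}{|z|}\Big),\qquad
z\to\infty,\quad \dist(z,\pi\Z)\ge\tfrac12 .
\end{equation}

\begin{lemma}\label{L21}
Let $\cS$ satisfy (S1) and (S3).

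\no i) Condition (S2) is equivalent to
\begin{equation}\label{signs}
(-1)^{n-1}F>0\ \text{ inside each }\gS_n,\qquad
(-1)^n\dot F(\l(\z))>0\ \text{ for }\z\in\cS\cap\g_n^{(1)} .
\end{equation}

\no ii) Assume (S2) and let $y>0$. With finitely many exceptions, the zeros of $F$ with
$\Im z\le y$ are simple zeros $\l_n\in[E_n^-,E_n^+]$, one for each large $n$. Moreover,
$2\int f=p_0$, $|\dot F(\l_n)|\asymp n^{-2}$ and $h_n=O(1/n)$.

\no iii) In the $L^2$ case, (S2) implies (S4).
\end{lemma}

\begin{proof}
Put $c=2\int f$. By \eqref{F} and the Riemann--Lebesgue lemma, in every horizontal strip
$$
zF=\sin z-\frac{c\cos z}{2z}+o(1/z).
$$
i) $F$ has no zeros inside the bands and has simple zeros at the closed gaps. It has the sign
$(-1)^{n-1}$ inside $\gS_n$ for large $n$. Thus the first halves of (S2) and \eqref{signs} are
equivalent. Given these, the second half of either says that $F$ has the same sign just to the
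right of $\l(\z)$ as just to the right of $E_n^+$.

ii) By Rouch\'e's theorem the large zeros in the strip are simple and equal to
$\l_n=\pi^2n^2+c+o(1)$. Cauchy's estimate gives $|\dot F(\l_n)|\asymp n^{-2}$. Each
$[E_n^-,E_n^+]$ contains a zero, which must be $\l_n$ for large $n$. Hence $c=p_0$. Finally
$\cosh h_n=1+O(n^{-2})$ by \eqref{Db}.

iii) The function $z\mapsto(-1)^n\D(z^2)-1$ vanishes at $\sqrt{E_n^\pm}$, and its second
derivative is bounded on $\R$ by Bernstein's inequality. So $\cosh h_n-1\le C|\g_n|^2/n^2$,
and $(nh_n)\in\ell^2$.
\end{proof}

We shall use two results on the Weyl function $m_V$ of a real potential $V\in L^1(0,a)$,
extended by zero to $\R_+$. Simon \cite[Thm 2.1]{Si} proved that for large $\Im z$
\begin{equation}\label{A}
m_V(\l)=iz+\int_0^\infty r_V(x)e^{izx}\,dx,
\end{equation}
with an absolutely convergent integral. His $A$-function is $A(\alpha)=-2r_V(2\alpha)$. In this
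notation, Remling's description of the $A$-functions \cite{Re} reads as follows.

\smallskip\no
(R) \emph{Let $r\in L^1_{real}(0,2a)$, and let $K$ be the operator in $L^2(0,a)$ with kernel
$$
K(x,x')=\frac12\int_{|x-x'|}^{x+x'}r(\xi)\,d\xi .
$$
Then $r=r_V$ on $(0,2a)$ for some real $V\in L^1(0,a)$ if and only if $I+K$ is positive definite.}
\smallskip

We also need a consequence of the results of Benedicks \cite{Be} on Denjoy domains.

\smallskip\no
(B) \emph{Let $v\ge0$ be continuous in $\C$, harmonic in $\Omega$ and zero on $\Sigma$, and let
$v(\bar\l)=v(\l)$. Then $v=c\Im k$ for some $c\ge0$.}

\section{Spectral properties of $H$}

Let $p\in\Iso$, $q\in Q_t$ and $V=p+q$. Put $Y=U(t)^{-1}U_0(t)$. Then $U(x)Y=U_0(x)$ for
$x\ge t$, so that
\begin{equation}\label{T}
U(x+1)=U(x)T\quad(x\ge t),\qquad
T=YT_0Y^{-1}=\begin{pmatrix}\D-B&F\\-G&\D+B\end{pmatrix}.
\end{equation}
This defines real entire functions $B,F,G$. Since $\det T=1$,
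\begin{equation}\label{det}
FG=B^2-s^2 .
\end{equation}
Put $M=(B+s)/F$. Then $T\binom1M=e^{ik}\binom1M$, so $\Psi=\Theta+M\Phi$ decays exponentially
in $x$ on $\L_1$. Thus $M$ is the Weyl function of $H$. The resolvent kernel is
$\Phi(x)\Psi(x')$ for $x<x'$. Hence the states are the poles of $M$ on $\L$, with the same
multiplicities.

\begin{lemma}\label{L31}
A point $\z\in\L$ which is not over the interior of $\Sigma$ is a state if and only if
$F(\l(\z))=0$ and $B(\l(\z))=s(\z)$. The zeros of $F$ are the projections of the states, with the
same multiplicities, and the closed gaps, which are simple zeros of $F$ and zeros of $B$.
Conditions (S1) and \eqref{signs} hold, and the spectral measure of $H$ is \eqref{rho}.
\end{lemma}

\begin{proof}
Inside a band $FG=B^2-s^2>0$, so $F\ne0$ and $M$ is regular there. Now let $F(\mu)=0$.

If $\mu\notin\Sigma$, then by \eqref{det} the function $B+s$ vanishes at exactly one of the two
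points over $\mu$, and it does so at least to the order of $F$. So $M$ is regular at this point.
At the other point $B=s\ne0$, and $M$ has a pole whose order is that of the zero of $F$.

If $\mu$ is a branch point, then $B(\mu)=0$. So $B^2-s^2$, and hence $F$, has a simple zero.
Therefore $M$ has a simple pole in the local parameter $\sqrt{\l-\mu}$.

At any closed gap $T=\pm I$, so $B=F=G=0$. Since $s^2$ has a double zero and is negative nearby,
\eqref{det} gives $\dot B^2-\dot F\dot G<0$. Thus $\dot F\ne0$ and $M$ is regular.

On $\L_1$, $M$ is the Herglotz function of a semibounded operator. So its poles there are real and
simple, with negative residues, and only finitely many lie in $\g_0$. The residues equal
$2s/\dot F$, and $\Im M(\l+i0)=\Im s/F>0$ inside the bands. With \eqref{sgn} this gives
\eqref{signs}. We also have $M(\bar\z)=\overline{M(\z)}$, so (S1) holds. At the ends of the bands
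$M=O(|\l-\mu|^{-1/2})$, so there is no point mass at them. This proves \eqref{rho}.
\end{proof}

\begin{lemma}\label{L32}
We have $\cS(p,q)\in\gD_t$, and the function in (S3) is the entry $F$ of $T$. Moreover,
$q\in L^2$ if and only if $f\in L^2(1,1+2t)$.
\end{lemma}

\begin{proof}
By \eqref{T}, $F$ is the value at $x=t$ of $\Phi'(x)\Phi(x+1)-\Phi(x)\Phi'(x+1)$. Differentiating
this expression, we get
$$
F=\Phi(1)+\int_0^t\big(q(x)-q(x+1)\big)\Phi(x)\Phi(x+1)\,dx .
$$
Insert \eqref{Phi}. We find that $F=F_1+O(|z|^{-3}e^{(1+2t)\Im z})$, where $F_1$ is given by
\eqref{F} with the density
$$
f_1(x)=\frac14\begin{cases}V(\frac{1+x}2)+V(\frac{1-x}2),&0<x<1,\\[2pt]
q(\frac{x+1}2)-q(\frac{x-1}2),&1<x<1+2t.\end{cases}
$$
The even entire function $z^2(F-F_1)$ has type at most $1+2t$ and lies in $L^2(\R)$. By the
Paley--Wiener theorem it equals $\int_0^{1+2t}f_2(x)\cos zx\,dx$ with $f_2\in L^2$. Setting $z=0$
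gives $\int f_2=0$. Hence \eqref{F} holds with $f=f_1+f_2$. As $q$ has compact support, $q\in L^2$
if and only if $q(\cdot+1)-q\in L^2$. This proves the last assertion. Lemmas \ref{L31} and
\ref{L21} now give (S1)--(S3).

At $\l=\l_n$ we have $z=\pi n+O(1/n)$. By \eqref{U}, $Y^\sharp=I+O(1/n)$ and
$T_0^\sharp=(-1)^nI+O(1/n)$. Therefore $T^\sharp=T_0^\sharp+O(n^{-2})$, and so
$B(\l_n)=\beta(\l_n)+O(n^{-2})$. By Lemma \ref{L31}, $B(\l_n)=-(-1)^n\sinh h_n$, also for closed
gaps. Comparison with \eqref{Db} yields
\begin{equation}\label{hn}
2\pi nh_n=-\int_0^1p(x)\sin2\pi nx\,dx+O(1/n).
\end{equation}
The error is in $\ell^2$, so (S4) holds.
\end{proof}

\section{Reconstruction of the potential}

In this section $\cS\in\gD_t$ is given, and $F,f,\eta$ are as in the definition. We first construct
the remaining entries of $T$.

For each zero $\mu$ of $F$ define an analytic germ $b_\mu$ at $\mu$. If $\mu\notin\Sigma$, it is
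the branch of $s$ at the point of $\cS$ over $\mu$. If $\mu\in\Sigma$, it is zero. We say that $B$
\emph{interpolates} at $\mu$ if $(B-b_\mu)/F$ is analytic at $\mu$.

Choose $y\ge1$ so that $F\ne0$ for $\Im z=y$ and so that the domain
$\cP=\{\l\mid\Im z<y\}$ contains $\cS\cap\L_1$. This is possible by (S1). Note that
$\Sigma\subset\cP$.

\begin{lemma}\label{L41}
There is a real entire function $B$ of order at most $\frac12$ which interpolates at all zeros of
$F$, and such that $M=(B+s)/F$ satisfies
\begin{equation}\label{Mr}
M=iz+\int_0^\infty r(x)e^{izx}\,dx\quad(\Im z>y),\qquad e^{-yx}r\in L^1_{real}+L^2_{real}.
\end{equation}
On the segments $\Re z=\pm\pi(n+\frac12)$, $0\le\Im z\le y+1$, with $n$ large,
\begin{equation}\label{Mseg}
|M|\le Cn\big(1+|\Im z-y|^{-1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Interpolation in $\cP$.} Put
$$
B_0(\l)=-\frac{\pi}{z}\int_0^1\eta(x)\sin z(2x-1)\,dx .
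$$
This is a real entire function of $\l$. By (S4) and Lemma \ref{L21} ii),
$$
B_0(\l_n)=-(-1)^nh_n+O(n^{-2})=b_{\l_n}(\l_n)+O(n^{-2}).
$$
Let $R$ be the sum of the principal parts of $(b_\mu-B_0)/F$ at the zeros $\mu\in\cP$. Apart from
finitely many, these are $c_n/(\l-\l_n)$, and $c_n=O(1)$ because $|\dot F(\l_n)|\asymp n^{-2}$. So
the series converges, and $R$ obeys the bound \eqref{sum}. The function $B_1=B_0+FR$ is real and
entire, and it interpolates at all zeros in $\cP$. By the maximum principle on the circles,
$|B_1|\le Ce^{C|z|}$.

\emph{Behaviour on the line $\Im z=y$.} Put $M_1=(B_1+s)/F=(B_0+s)/F+R$ and
$\tilde f(z)=\int f(x)\cos zx\,dx$. From \eqref{F}, \eqref{sline} and $2\int f=p_0$ we obtain on
this line
$$
s-izF=-i\tilde f/z+O(z^{-2}),\qquad zF=\sin z+O(1/z).
$$
Consequently
$$
M_1-iz=\frac{zB_0-i\tilde f}{\sin z}+O\Big(\frac{\log|z|}{|z|}\Big).
$$
The numerator is the Fourier transform of an integrable function with compact support, and
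$1/\sin z=-2i\sum_{j\ge0}e^{i(2j+1)z}$. The error term is square integrable on the line. Therefore
$$
M_1-iz=\int_\R u(x)e^{izx}\,dx\quad(\Im z=y),\qquad e^{-yx}u\in L^1(\R)+L^2(\R).
$$
The function $u$ is real, since $M_1(\bar\l)=\overline{M_1(\l)}$.

\emph{Removal of the poles outside $\cP$.} The functions
$$
w_+(z)=\int_0^\infty ue^{izx}dx\quad(\Im z>y),\qquad
w_-(z)=\int_{-\infty}^0ue^{izx}dx\quad(\Im z<y)
$$
are analytic and bounded by $C(1+|\Im z-y|^{-1/2})$. They attain their boundary values on the line
in $L^1_{loc}$, and these add up to $M_1-iz$. The even function $W=w_-(z)+w_-(-z)$ is a real
analytic function of $\l\in\cP$. Define
$$
M=M_1-W\quad(0<\Im z<y),\qquad M=iz+w_+(z)-w_-(-z)\quad(\Im z>y).
$$
The two expressions have the same boundary values on the line, so $M$ is analytic across it by
Morera's theorem. We get \eqref{Mr} with $r(x)=u(x)-u(-x)$. We also get \eqref{Mseg}, because
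$M_1=O(n)$ on the segments.

Let $B=FM-s$. It is analytic outside $\cP$, and in $\cP$ it equals $B_1-FW$. So $B$ is real and
entire, and it interpolates in $\cP$. At a zero $\mu\notin\cP$ the point of $\cS$ lies on $\L_2$.
Hence $b_\mu=-s$, and $(B-b_\mu)/F=M$ is analytic at $\mu$. Finally,
$|B|\le Ce^{C|z|}(1+|\Im z-y|^{-1/2})$. Averaging $B(z^2)$ over unit discs in $z$ gives
$|B|\le Ce^{C|z|}$.
\end{proof}

By the interpolation property, $G=(B^2-s^2)/F$ is entire, and then its order is at most $\frac12$.
We \emph{define} $T$ as the matrix on the right of \eqref{T}, so that $\det T=1$. The interpolation
property also shows that the poles of $M$ on $\L_1$ are exactly the points of $\cS\cap\L_1$, with
residues $2s/\dot F$. Near $\Sigma$ the function $M-s/F$ is analytic, and $s/F$ has at most inverse
square root singularities.

\begin{lemma}\label{L42}
Let $a=t+2$. There is a real $V\in L^1(0,a)$ such that $\Psi=\Theta+M\Phi$ satisfies
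\begin{equation}\label{Psi}
\Psi(x)=O(e^{-x\Im z})\qquad\text{as }\l\to\pm i\infty,\quad 0\le x\le a .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be the measure \eqref{rho}. By \eqref{sgn} and \eqref{signs}, its density on $\Sigma$ is
$\frac1\pi\Im M(\l+i0)$ and its point masses are minus the residues of $M$.

For real $v\in C_0^\infty(0,a)$ put $\hat v(\l)=\int v(x)\frac{\sin zx}{z}dx$. This function decays
rapidly in horizontal strips of the $z$-plane. Integrate $M\hat v^2\,d\l$ over the closed curve
which corresponds to the two segments in \eqref{Mseg} and the piece of the line $\Im z=y+1$ joining
them. Contract the curve to the real $\l$-axis and let $n\to\infty$. By \eqref{Mseg} we obtain
$$
\int\hat v^2\,d\rho=\frac1{\pi i}\int_{\Im z=y+1}M\,\hat v^2\,z\,dz .
$$
Insert \eqref{Mr}. By Parseval's identity the term $iz$ contributes $\|v\|^2$. Next,
$$
z\hat v^2=\int_0^\infty\chi(\xi)\sin z\xi\,d\xi,\qquad
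\chi(\xi)=\frac12\iint_{|x-x'|<\xi<x+x'}v(x)v(x')\,dx\,dx' .
$$
Fourier inversion gives $\frac1{\pi i}\int e^{iz\xi}z\hat v^2\,dz=\chi(\xi)$ for $\xi>0$. Hence, with
$K$ as in (R),
$$
\int\hat v^2\,d\rho=\|v\|^2+\int_0^\infty r\chi\,d\xi=((I+K)v,v).
$$
By approximation and Fatou's lemma, $((I+K)v,v)\ge\int\hat v^2d\rho$ for all real $v\in L^2(0,a)$.
The right side is positive for $v\ne0$, because $\hat v$ is entire and $\rho$ has positive density
inside the bands. As $K$ is compact, $I+K$ is positive definite.

By (R) there is a real $V\in L^1(0,a)$ with $r_V=r$ on $(0,2a)$. Then \eqref{A} and \eqref{Mr} give
$M-m_V=O(e^{-2a\Im z})$ for large $\Im z$. The solution $\Theta+m_V\Phi$ is the Jost solution of $V$
divided by its value at $0$, so it is $O(e^{-x\Im z})$. Adding $(M-m_V)\Phi(x)$ and using \eqref{U},
we get \eqref{Psi}.
\end{proof}

\begin{lemma}\label{L43}
There are $p\in\Iso$ and $q\in Q_t$ with $\cS(p,q)=\cS$.
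\end{lemma}

\begin{proof}
Take $V$ from Lemma \ref{L42}. For $x\in[t,t+1]$ consider
$$
N(x)=U(x+1)T^{-1}U(x)^{-1}.
$$
Its entries are entire functions of order at most $\frac12$, and $\det N=1$. With
$P=\left(\begin{smallmatrix}1&0\\M&1\end{smallmatrix}\right)$ we have
$$
UP=\begin{pmatrix}\Psi&\Phi\\\Psi'&\Phi'\end{pmatrix},\qquad
P^{-1}TP=\begin{pmatrix}e^{ik}&F\\0&e^{-ik}\end{pmatrix}.
$$
Multiplying out, we find
$$
N_{12}(x)=e^{ik}\Phi(x+1)\Psi(x)-e^{-ik}\Psi(x+1)\Phi(x)-F\,\Psi(x)\Psi(x+1).
$$
Let $\l\to\pm i\infty$. The first two terms are $O(1/z)$ by \eqref{U} and \eqref{Psi}. So is the
third, because $F=O(|z|^{-1}e^{(1+2t)\Im z})$ and $x\ge t$. The Phragm\'en--Lindel\"of principle in
the half-planes $\pm\Re\l>0$ and Liouville's theorem give $N_{12}\equiv0$.

The differential equation for $U$ implies
$$
N_{12}'=N_{22}-N_{11},\qquad N_{11}'=N_{21}-(V(x)-\l)N_{12}.
$$
Thus $N_{11}=N_{22}=\pm1$, with a sign independent of $x$ and $\l$, and then $N_{21}=0$. So
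$U(t)^{-1}U(t+1)=\pm T$.

Let $p$ be the 1-periodic function equal to $V$ on $(t,t+1)$. Let $q=V-p$ on $(0,t)$ and $q=0$
elsewhere. The matrix \eqref{T} of this pair is $\pm T$, so the Lyapunov function of $p$ is $\pm\D$.
Every Lyapunov function is positive near $-\infty$, so the sign is $+$. Hence $p\in\Iso$, and the
pair has the given function $F$ and the Weyl function $M$. By Lemma \ref{L31}, $\cS(p,q)$ and $\cS$
have the same projections with multiplicities, and the same points on $\L_1$. By (S1) they coincide.
\end{proof}

\section{The Abel map}

To an elementary divisor $\cE$ we attach $\Pi_\cE=\prod_{n\ge1}\frac{\mu_n-\l}{\pi^2n^2}$, where
$\mu_n$ is the projection of its point on $\g_n^c$, or the closed gap. By \eqref{sum},
\begin{equation}\label{Pi}
z\Pi_\cE=(1+o(1))\sin z\qquad\text{as }z\to\infty,\quad\dist(z,\pi\Z)\ge\tfrac12 .
\end{equation}
In particular $|z\Pi_\cE|\le Ce^{\Im z}$ everywhere. For $\cE=\cS(p,0)$ we have $\Pi_\cE=\vp_1$. In
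this section each divisor $\cS$ either belongs to $\gD_t$, with its function $F$, or is elementary,
with $F=\Pi_\cS$ and $t=0$.

Let $\cG(\l,\mu)$ be the Green function of $\Omega$, extended by zero if $\l$ or $\mu$ lies in
$\Sigma$. Put
$$
\cG_\cS=\sum_{\z\in\cS}\cG(\cdot,\l(\z)),\qquad
\cG^\ve_\cS=\sum_{\z\in\cS}\ve(\z)\,\cG(\cdot,\l(\z)).
$$

\begin{lemma}\label{L51}
i) The tails of the series $\cG_\cS$ tend to zero locally uniformly in $\C$, and
\begin{equation}\label{GS}
\cG_\cS\le C+(1+2t)\Im k-\log|zF|\qquad\text{in }\Omega .
\end{equation}
The series $\cA_j(\cS)$ converge absolutely. If $\cS$ is elementary, $\cG_\cS$ is bounded on the circles.

\no ii) For two divisors $\cS,\cS'$ with functions $F,F'$, and for $\tau\in\R$, put
$$
u=\tfrac12\log|F/F'|-\tfrac12(\cG^\ve_\cS-\cG^\ve_{\cS'})-\tau\Im k .
$$
Then $u=\log|X|$ for some function $X$ meromorphic in $\Omega$ if and only if
$\cA_j(\cS)+2j\tau\equiv\cA_j(\cS')\pmod2$ for all $j\in\cN$.
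\end{lemma}

\begin{proof}
i) The function $\log|zF|-(1+2t)\Im k$ is subharmonic in $\Omega$ and bounded above by some $C$. It
remains subharmonic and bounded above after we add a finite part of $\cG_\cS$. The extended maximum
principle shows that the bound $C$ persists. This proves \eqref{GS}.

Take a disc with no zeros of $zF$ on its boundary. The far terms of $\cG_\cS$ are continuous and
subharmonic in it. On the boundary the tails are uniformly bounded by \eqref{GS} and tend to zero
pointwise. So they tend to zero locally uniformly inside.

The Laplacian of $\cG(\cdot,\mu)$ in $\C$ is $2\pi(\omega^\mu-\delta_\mu)$, where $\omega^\mu$ is
harmonic measure with pole $\mu$, and $\omega^\mu=\delta_\mu$ for $\mu\in\Sigma$. Hence
$\sum_\z\omega^{\l(\z)}$ is locally finite, which is the convergence of $\cA_j$. The last assertion
follows from \eqref{GS} and \eqref{Pi}.

ii) Let $\cD(\z)$ be the multiplicity of $\z$ in $\cS$ minus that in $\cS'$. The Laplacian of
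$u/2\pi$ in $\C$ is
$$
\sum_{\z\in\L_1}\cD(\z)\delta_{\l(\z)}-\frac12\sum_\z\cD(\z)\ve(\z)\omega^{\l(\z)}-\tau\varrho .
$$
The first sum has integer masses, and the rest is carried by $\Sigma$. The conjugate function of $u$
is single-valued modulo $2\pi$ if and only if each bounded component of $\Sigma$ has integer mass.
Equivalently, each $\Sigma_j$ has integer mass. The mass of $\Sigma_j$ is
$-\frac12(\cA_j(\cS)-\cA_j(\cS')+2j\tau)$.
\end{proof}

\begin{lemma}\label{L52}
Let $\cS=\cS(p,q)$, $q\in Q_t$, and let $F$ have type $1+2t$. Then \eqref{abel} holds.
\end{lemma}

\begin{proof}
Let $\cS_0=\cS(p,0)$ and let $m=(\beta+s)/\vp_1$ be the Weyl function of $H_0$. Since $TY=YT_0$, we have
$$
Y\binom1m=D\binom1M
$$
with a meromorphic function $D$ on $\L$, the Jost function. As $Y$ is entire and invertible, a
comparison of pole orders shows that $D$ has the divisor $\cS-\cS_0$. Taking the determinant of this
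relation and its counterpart on the other sheet, we get $DD^*=F/\vp_1$. For an integer $l\ge t$ we
have $Y=U(l)^{-1}U_0(l)$, so $D=e^{ikl}(\Phi'(l)-m\Phi(l))$. On the circles $m=iz(1+o(1))$, and
\eqref{U} gives $D\to1$.

The quotient $D/D^*$ has neither zeros nor poles over $\Sigma$, and it is unimodular there. Therefore
$$
v=\log|D/D^*|+\cG^\ve_\cS-\cG^\ve_{\cS_0}+2t\Im k
$$
is harmonic in $\Omega$, continuous in $\C$, zero on $\Sigma$ and symmetric under conjugation.

Up to finitely many points, $\cS\cap\L_1$ is part of an elementary divisor. So on the circles Lemma
\ref{L51} i) gives $\cG^\ve_\cS=-\cG_\cS+O(1)$ and $\cG^\ve_{\cS_0}=O(1)$. Also $D/D^*=D^2\vp_1/F$.
Hence on the circles
\begin{equation}\label{v}
v=(1+2t)\Im k-\log|zF|-\cG_\cS+O(1).
\end{equation}
By \eqref{GS}, $v$ is bounded below on the circles, and so in $\C$. The extended maximum principle gives
$v\ge0$, and then $v=c\Im k$ with $c\ge0$ by (B). Now \eqref{v} implies
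$\log|zF|\le(1+2t-c)\Im k+O(1)$ on the circles. The type of $F$ is $1+2t$, so $c=0$.

Thus $v=0$, and
$$
\log|D|=\tfrac12\log|F/\vp_1|-\tfrac12(\cG^\ve_\cS-\cG^\ve_{\cS_0})-t\Im k .
$$
It remains to apply Lemma \ref{L51} ii).
\end{proof}

\begin{lemma}\label{L53}
If $\cE,\cE'$ are elementary and $\cA_j(\cE)\equiv\cA_j(\cE')\pmod2$ for all $j\in\cN$, then $\cE=\cE'$.
\end{lemma}

\begin{proof}
Put $L=\Pi_\cE/\Pi_{\cE'}$ and take $X$ from Lemma \ref{L51} ii) with $\tau=0$. Since $|X|$ is
symmetric, we may assume $X(\bar\l)=\overline{X(\l)}$. In the interior of $\Sigma$ we have $L>0$ and
$|X|^2=L$. By reflection, $X$ continues across $\Sigma$ from each side, and
$X(\l-i0)=L/X(\l+i0)$. So $X$ extends to $\L$ with $X^*=L/X$. Near a branch point
$|X|\asymp|L|^{1/2}$. It follows that $X$ is meromorphic on $\L$ with divisor $\cE-\cE'$.

The function $\Pi_{\cE'}(X-X^*)/s$ takes the same values on both sheets. It has no poles, because the
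poles of $X,X^*$ and the closed gaps are compensated by $\Pi_{\cE'}$, and $X-X^*$ is odd in the local
parameter at a branch point. So it is entire. On the circles $X$ and $X^*$ are bounded by Lemma
\ref{L51} i) and \eqref{Pi}, while $\Pi_{\cE'}/s=O(1/z)$. Hence this entire function is zero.

Thus $X$ is a meromorphic function of $\l$ with $X^2=L$. All zeros and poles of $L$ are simple, so
there are none. Then $X$ has none either, and $\cE=\cE'$.
\end{proof}

\section{Proof of the main theorems}

\no{\bf Proof of Theorem \ref{T1}.} i) By Lemmas \ref{L32} and \ref{L43} the map takes
$\Iso\times Q_t$ onto $\gD_t$. The divisor determines $F$, and hence the spectral measure \eqref{rho},
see Lemma \ref{L31}. By Marchenko's uniqueness theorem \cite{M} the measure determines $p+q$. Then
$p$ is determined by the values of $p+q$ for large $x$, and so is $q$.

ii) The type of $F$ lies between $1$ and $1+2t(q)$ by Lemmas \ref{L21} and \ref{L32}. Suppose that it
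equals $1+2\tau$ with $\tau<t(q)$. By the Paley--Wiener theorem $f=0$ beyond $1+2\tau$, so
$\cS(p,q)\in\gD_\tau$. By Lemma \ref{L43} and uniqueness, $q\in Q_\tau$, a contradiction. The assertion
on $L^2$ is in Lemma \ref{L32}.

iii) The first assertion is Lemma \ref{L21} iii). If $p\in\Iso$, then by (K) we have
$\cS(p,0)=\cS(\tilde p,0)$ for some $\tilde p\in\Iso\cap L^2$. By i), $p=\tilde p$. \qed

\medskip\no{\bf Proof of Theorem \ref{T2}.} i) Injectivity and the necessity of the conditions follow
from Theorem \ref{T1} and Lemma \ref{L52}. Conversely, let $\cS$ satisfy the conditions. By Theorem
\ref{T1}, $\cS=\cS(\tilde p,q)$ with $\tilde p\in\Iso$ and $t(q)=t$. Lemma \ref{L52} and \eqref{abel}
give $\cA_j(\cS(\tilde p,0))\equiv\cA_j(\cS(p,0))$ for all $j$. By Lemma \ref{L53} these two divisors
are equal, and so $\tilde p=p$.

ii) Let $\cS(p,q)-\cE=\cS(p,\tilde q)-\tilde\cE$, where $\cE,\tilde\cE$ are elementary. Then
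$F/\Pi_\cE$ and $\tilde F/\Pi_{\tilde\cE}$ are proportional by Hadamard's theorem. By \eqref{Pi}, $F$ and
$\tilde F$ have the same type, so $t(q)=t(\tilde q)$. Now \eqref{abel} gives
$\cA_j(\cE)\equiv\cA_j(\tilde\cE)$ for all $j$. Hence $\cE=\tilde\cE$ by Lemma \ref{L53}, and
$q=\tilde q$ by Theorem \ref{T1}. \qed

\medskip
Theorem \ref{T3} rests on the following completion lemma.

\begin{lemma}\label{L61}
Assume the $L^2$ case. Let $t,R>0$ and let $\nu\ge0$ be an integer. There is a divisor $\cZ$ of non-real
points of $\L_2$ over $|\l|>R$ with the following property. Let $\cC$ satisfy (S1), (S2) and consist of
an elementary divisor $\cE$ and $\nu$ further points. Then $\cC+\cZ\in\gD_t$, its function $F$ has type
$1+2t$, and $f\in L^2(1,1+2t)$.
\end{lemma}

\begin{proof}
Put $J=1+(-1)^\nu\delta z^{-2}\sin^2tz$. Take $\delta>0$ so small that $J\ne0$ for $|\l|\le R$ and for
$\l\ge0$. The function $z^{-2}\sin^2tz$ is monotone on $\l<0$. So $J$ has no real zero if $\nu$ is even,
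and exactly one, which is simple, if $\nu$ is odd. Being of order $\frac12$, $J$ has infinitely many
zeros. Hence there is a real monic polynomial $P_0$ of degree $\nu$ such that $J/P_0$ is entire and has
no real zeros. Let $\cZ$ consist of the zeros of $J/P_0$, placed on $\L_2$.

Let $P$ be the real monic polynomial whose zeros are the projections of the $\nu$ further points, and put
$F=\Pi_\cE PJ/P_0$. This function has the zeros required in (S3), and its type is $1+2t$. By (K) and Lemma
\ref{L32}, $\Pi_\cE\in\cF_0$. For real $z\to\infty$ we have $PJ/P_0=1+O(z^{-2})$, so
$z^2(F-\Pi_\cE)=O(1/z)$. As in Lemma \ref{L32}, the Paley--Wiener theorem shows that $F\in\cF_t$ with
$f\in L^2(1,1+2t)$. Conditions (S1), (S2) are inherited from $\cC$, and (S4) is automatic.
\end{proof}

\no{\bf Proof of Theorem \ref{T3}.} Part i) follows from Lemma \ref{L61} and Theorem \ref{T1}.

ii) We add points over $|\l|>R$ to $\cC$ so that \eqref{abel} holds. Put $I=\{j\in\cN\mid j\le N\}$ and
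$I'=\cN\setminus I$.

For $n\in I'$ parametrise $\g_n^c$ by $\z_n(\theta)$, $\theta\in\R/2\Z$. Let $\z_n(0)=E_n^+$ and
$\z_n(1)=E_n^-$, and let $0<\theta<1$ correspond to $\g_n^{(1)}$. The values of $\omega_j$ at the ends of the
gaps show that, modulo 2,
$$
\ve(\z_n(\theta))\,\omega_j(\l(\z_n(\theta)))\equiv\delta_{jn}\theta+P_{jn}(\theta),
$$
where $P_{jn}$ is real, continuous and 2-periodic. For $n>j$ we take $P_{jn}=\ve\omega_j$. Apply Lemma
\ref{L51} i) to an elementary divisor that maximises $\omega_j$ on each gap. This gives
$\sum_n\max|P_{jn}|<\infty$. So $P_j(\theta)=\sum_{n\in I'}P_{jn}(\theta_n)$ is bounded and continuous in the
product topology.

The functions $\partial\omega_j/\partial\Re\l$, $j\in I$, are linearly independent on every open subset of
$\C_+$. Indeed, otherwise a non-trivial combination of the $\omega_j$ would be a bounded harmonic function of
$\Im\l$ alone. It would then be constant, which contradicts its boundary values. So there are points
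$\mu_i\in\C_+$, $i\in I$, with $|\mu_i|>R$, such that the functions
$$
\Xi_j(x)=\sum_{i\in I}\big(\omega_j(\mu_i+x_i)-\omega_j(\mu_i)\big),\qquad x\in\R^I,
$$
with $j\in I$ are local coordinates at $x=0$. Let $\xi\mapsto x(\xi)$ be the inverse map on a small cube
$[-\delta,\delta]^I$.

Choose an integer $l\ge1$ with $2l\delta\ge2+\sup|P_j|$ for all $j\in I$. Let $\cS(\xi,\theta)$ consist of
$\cC$, the points $\z_n(\theta_n)$ for $n\in I'$, the points $\mu_i+x_i(\xi)$ and $\bar\mu_i+x_i(\xi)$ on $\L_2$
with multiplicity $l$, and the divisor $\cZ$ from Lemma \ref{L61}. The last one does not depend on
$(\xi,\theta)$. With suitable constants $c_j\in[0,2)$, the congruences \eqref{abel} follow from the equations
$$
\xi_j=\frac{c_j+P_j(\theta)}{2l}\quad(j\in I),\qquad
\theta_j=2l\,\Xi_j(x(\xi))-c_j-P_j(\theta)\quad(j\in I').
$$
Regard the $\theta_j$ as real variables. Each right side is bounded and continuous, and for $j\in I$ it lies
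in $[-\delta,\delta]$. So the right sides map a product of compact intervals continuously into itself. The
Schauder--Tychonoff theorem gives a solution. By Theorems \ref{T2} i) and \ref{T1} ii), the corresponding
divisor is $\cS(p,q)$ for some $q\in L^2$ with $t(q)=t$. \qed

\medskip\no{\bf Proof of Theorem \ref{T4}.} By (K) we identify $\Iso$ with the compact torus
$\prod_{n\in\cN}\g_n^c$. For $\tau\in[0,1]$ let $T$ be the matrix \eqref{T} of the pair $(p,\tau q)$. It is not
scalar on the closure of an open gap, by \eqref{det}. So the kernel of $T(\l(\z_n))-e^{ik(\z_n)}I$ is a line
$\ell_n(p,\tau)\in\R P^1$, which depends continuously on $(p,\tau)$. By Lemma \ref{L31}, $\z_n$ is a state if and
only if this line is $\ell_\infty=\R\binom01$.

Let $\tau=0$. Then $\ell_n=\ell_\infty$ only if the $n$-th coordinate of $p$ is $\z_n$. Hence $\ell_n$ has winding
number zero along each loop in $\Iso$ whose $n$-th coordinate is a constant different from $\z_n$. It follows
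that along any loop the winding number of $\ell_n$ is $d_n$ times that of the $n$-th coordinate, with a fixed
integer $d_n$.

Consider the loop $p(\cdot+x)$, $0\le x\le1$. Along it $\ell_n$ is spanned by $(\psi(x),\psi'(x))$, where $\psi$
is a real Floquet solution at $\l(\z_n)$. This solution has $n$ zeros per period, so the winding number is
$\pm n$. Thus $d_n\ne0$.

Take a finite set $I\subset\cN$ and freeze the coordinates outside $I$. The map
$(\ell_n)_{n\in I}:\prod_{n\in I}\g_n^c\to(\R P^1)^I$ has degree $\pm\prod d_n\ne0$ for $\tau=0$, and hence for
$\tau=1$. In particular it is onto. So any finitely many of the closed sets
$\{p\mid\ell_n(p,1)=\ell_\infty\}$ have a common point. By compactness all of them have one, and this is the
required $p$. The last assertion follows from Lemma \ref{L21} ii). \qed

\end{document}
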